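\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem*{theoremA}{Theorem A}

\DeclareMathOperator{\Alex}{Alex}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\hF}{\hat{\mathscr F}}
\newcommand{\hS}{\hat S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Souls of codimension two]{A Short Proof that the Retraction onto a Soul of Codimension Two is a Submetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C23}
\keywords{Alexandrov space, soul, Sharafutdinov retraction, submetry}

\begin{abstract}
X.~Li proved that the Sharafutdinov retraction of a topologically nice, nonnegatively curved Alexandrov space onto a soul of codimension two is a submetry. We give a short proof, which only needs the space to be a topological manifold. It uses no classification of spaces of directions and no holonomy. Instead, the space is cut open along the rays issuing from the soul.
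\end{abstract}

\maketitle

\section*{Introduction}

By the Soul Theorem of Cheeger and Gromoll \cite{CG}, an open Riemannian manifold of nonnegative sectional curvature is a vector bundle over a compact totally geodesic submanifold, its soul. Sharafutdinov \cite{Sh} found a $1$-Lipschitz retraction onto the soul. Perelman \cite{Per3} settled the Soul Conjecture by showing that this retraction is a Riemannian submersion. He also constructed the soul and the retraction for singular spaces.

\begin{theorem}[\cite{Per1}]
A complete noncompact Alexandrov space $A$ of nonnegative curvature admits a $1$-Lipschitz retraction $\pi:A\to S$ onto a compact convex subset $S$ without boundary.
\end{theorem}

The construction is recalled in Section 1.2. It is conjectured that $\pi$ is always a submetry, that is, that it maps each ball onto a ball of the same radius. This holds when $S$ has codimension one \cite{SY}. Li \cite{Li} proved it in codimension two for \emph{topologically nice} $A$, meaning that all iterated spaces of directions are homeomorphic to spheres. Rong and Wang \cite{RW} proved it for all $4$-dimensional $A$ without boundary. Li and Rong \cite{LR} used Li's results to describe the topologically nice case further.

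A topologically nice space is a topological manifold, so Li's theorem is contained in the following statement.

\begin{theoremA}
Let $A$ be a complete noncompact Alexandrov space of nonnegative curvature with a soul $S$ of codimension $2$. If $A$ is a topological manifold, then the Sharafutdinov retraction $\pi:A\to S$ is a submetry.
\end{theoremA}

We follow the strategy of \cite{Li}. Let $\F$ be the union of the rays from $S$ along which the Busemann function decreases at unit rate. On $\F$ the map $\pi$ is a submetry, and off $\F$ the function $\dist_\F$ is concave. Its gradient flow carries the submetry property from $\F$ to the rest of $A$, because a $1$-Lipschitz self-map of a closed Alexandrov space that is homotopic to the identity is an isometry.

The difficulty lies at the singular points of $S$. Li classifies the possible pairs $(\Sigma_pA,\Sigma_pS)$, passes to the universal cover, and proves that the holonomy of the rays is trivial when $\F\ne A$. Rong and Wang prove the concavity of $\dist_\F$ with no topological hypothesis. This takes Sections 2--6 of \cite{RW} and relies on their theory of finite quotients of joins. We replace this structure theory by two arguments.

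The first proves the concavity directly. We perturb the minimization that defines $\dist_\F$ so that every minimizer lies over a regular point of $S$. What remains is a computation in Euclidean space.

The second is to complete a component of $A\setminus\F$ in its length metric. The result is a nonnegatively curved space $X$ with a soul $\hS$ of its own, and $\pi$ lifts to $X$. It turns out that exactly two of the rays issue from each point of $\hS$. Hence each level set of the Busemann function on the boundary of $X$, other than $\hS$ itself, is a double cover of $\hS$, to which the isometry principle applies. The manifold hypothesis is used once, to exclude a point with only one ray.

Several ingredients are borrowed. The submetry property of $\F$ is a form of the flat strip theorem of Shioya and Yamaguchi (\cite{SY}; see \cite[Lemma 1.1]{Li}). Forcing a minimum to occur at a regular point by adding a semiconcave function is an idea of Petrunin (see \cite[Lemma 4.15]{ZZ}), and the computation after it is modeled on Perelman's proof that the distance to the boundary is concave \cite{Per1}. Lifting the flow to self-maps of a cover of the soul appears, in dimension four, in \cite[Theorem 0.7]{RW}. We use no result of \cite{Li,LR,RW,SY} in the proof.

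Section 1 lists the standard facts we need and establishes the basic properties of $\F$. Section 2 proves Theorem A, assuming the double cover statement, Key Lemma 2.5. Section 3 proves that statement.

\section{Preliminaries}

We write $\Alex^m(0)$ for the class of complete $m$-dimensional Alexandrov spaces of curvature $\ge0$, with or without boundary. Geodesics are minimizing and have unit speed. For a chosen geodesic $[yx]$, its direction at $y$ is $\uparrow_y^x\in\Sigma_y$, and $\log_yx=|yx|\uparrow_y^x\in T_y$. A point is \emph{regular} if its tangent cone is Euclidean. A locally Lipschitz function $u$ is \emph{$\lambda$-concave} if $u(\gamma(t))-\lambda t^2/2$ is concave for every geodesic $\gamma$. Homology is singular, cohomology is Alexander--Spanier, and all coefficients are in $\mathbb Z_2$.

A $1$-Lipschitz map $P:Y\to Z$ is a \emph{submetry} if for all $y\in Y$ and $z\in Z$ there is $y'\in P^{-1}(z)$ with $|yy'|=|P(y)z|$.

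\subsection{Standard facts}

We use the basic theory of \cite{BGP,BBI,AKP} freely: first variation, nonbranching of geodesics, the globalization and splitting theorems, the density of regular points, and the Hausdorff dimensions of open subsets and of the boundary. If geodesics from a fixed point converge, then so do their directions. By Toponogov comparison, $\dist_x^2$ is $2$-concave and $\log_y$ does not decrease distances. We also need the following.

\begin{theorem}
Let $Y\in\Alex^m(0)$, $m\ge1$.

\noindent{\rm(1.1.1) (\cite{Per2}, \cite[3.3.1]{Pet})} $Y$ is locally contractible. If $\partial Y\neq\emptyset$, then $\dist_{\partial Y}$ is concave.

\noindent{\rm(1.1.2) (Polar vectors, \cite[\S1.3]{Pet})} If $\partial Y=\emptyset$, then for each $\xi\in\Sigma_p$ there is $\xi^*\in T_p$ with $|\xi^*|\le1$ such that $d_pu(\xi)+d_pu(\xi^*)\le0$ for every semiconcave function $u$.

\noindent{\rm(1.1.3) (Fundamental class, \cite{GP}, \cite{Mi})} If $\partial Y=\emptyset$, then $H^m_c(Y)=\mathbb Z_2$, and $H_c^m(O)\to H^m_c(Y)$ is onto for every nonempty open set $O\subset Y$.
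\end{theorem}

Statement (1.1.3) holds because the manifold points of $Y$ form a connected open dense set whose complement has dimension at most $m-2$.

\begin{lemma}
Let $Y\in\Alex^m(0)$, $m\ge1$, be compact and without boundary.

\noindent{\rm(1.2.1)} If a $\lambda$-concave function $u$ attains its minimum at $p$, then $d_pu=0$ and $u(q)\le u(p)+\frac\lambda2|pq|^2$ for all $q$. In particular, concave functions on $Y$ are constant.

\noindent{\rm(1.2.2)} A $1$-Lipschitz map $Y\to Y$ homotopic to the identity is an isometry.
\end{lemma}

\begin{proof}
At a minimum $d_pu\ge0$, so $d_pu=0$ by (1.1.2). The inequality follows by restricting $u$ to $[pq]$. The map in (1.2.2) is onto by (1.1.3), and a $1$-Lipschitz map of a compact metric space onto itself is an isometry \cite[\S1.6]{BBI}.
\end{proof}

\begin{lemma}
Let $E$ be a closed subset of an Alexandrov space $Y$, with the restricted metric, and let $P:E\to Z$ be a submetry onto an Alexandrov space.

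\noindent{\rm(1.3.1)} For $y\in E$, each geodesic from $P(y)$ lifts to a geodesic of $Y$ that starts at $y$ and lies in $E$.

\noindent{\rm(1.3.2)} If $E$ is compact and $u$ is $\lambda$-concave on $Y$, then $z\mapsto\min_{P^{-1}(z)}u$ is $\lambda$-concave on $Z$.
\end{lemma}

\begin{proof}
Lift the points of a subdivision one after another, preserving consecutive distances. As $P$ is $1$-Lipschitz, all their distances are preserved. Refining and passing to a limit gives (1.3.1).

The function in (1.3.2) is Lipschitz because the fibers are equidistant. Given an interior point $z$ of a geodesic, lift both halves from a minimum point of $u|_{P^{-1}(z)}$. Together the lifts form a geodesic. Along it $u$ is $\lambda$-concave and touches our function from above at $z$.
\end{proof}

\subsection{Gradient retractions and the soul}

Let $g$ be a concave $1$-Lipschitz function on $Y\in\Alex^m(0)$. A unique gradient curve $\alpha$ issues from each point where $g$ is not maximal. We parametrize it so that
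\[
g(\alpha(s))=s,\qquad \alpha^+=\nabla g/|\nabla g|^2 .
\]
If $\{g\ge t\}\ne\emptyset$, following these curves up to level $t$ defines a $1$-Lipschitz retraction $R^g_t:Y\to\{g\ge t\}$, which depends continuously on $t$ (\cite{Sh,Per1}; see also \cite[Ch.~16]{AKP}). A geodesic along which $g$ increases at unit rate is a gradient curve.

Now let $A\in\Alex^n(0)$ be noncompact. Let $f$ be the Busemann function $\lim_{t\to\infty}(\dist_{\partial B(o,t)}-t)$ of a point $o$, shifted so that $\max f=0$. It is concave, with compact superlevel sets. Put $C_0=f^{-1}(0)$. As long as $\partial C_{j-1}\ne\emptyset$, let $C_j$ be the maximum set of $f_j=\dist_{\partial C_{j-1}}$ on $C_{j-1}$. The last $C_j$ is the soul $S$. The map $\pi$ is the composition of the gradient retractions $A\to C_0\to\dots\to S$ of $f,f_1,\dots$. We assume $\dim S\ge1$, since Theorem A is trivial if $S$ is a point.

An \emph{$f$-ray} is a ray along which $f$ decreases at unit rate. A limit of shortest geodesics from a given point to $\partial B(o,t)$, $t\to\infty$, is an $f$-ray. Thus:

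\smallskip
\noindent(S1) $f$ is concave and $1$-Lipschitz, $\max f=0$, and an $f$-ray issues from each point.

\noindent(S2) $S\subset f^{-1}(0)$ is compact, convex and without boundary, and $\pi$ is a $1$-Lipschitz retraction onto $S$ that is constant on the gradient curves of $f$.
\smallskip

Put $\rho=\dist_S$, so that $\rho\ge-f$. If $p\in S$ is nearest to $x$, then (1.2.1), applied to $\dist_x^2|_S$, gives
\begin{equation}\tag{$*$}
|xq|^2\le\rho(x)^2+|pq|^2\qquad\text{for all }q\in S.
\end{equation}

\subsection{The rays from the soul}

Define
\[
\F=\{\rho=-f\},\qquad \Pi=(\pi,-f):A\to S\times[0,\infty),
\]
where the target has the product metric. The closed set $\F$ is the union of the $f$-rays from points of $S$. Indeed, a shortest geodesic from $S$ to $y\in\F$, followed by an $f$-ray from $y$, is an $f$-ray. Such a ray $\sigma$, run backwards, is a gradient curve, so $\Pi(\sigma(a))=(\sigma(0),a)$.

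The next lemma uses only (S1) and (S2). Later we apply it to a second space.

\begin{lemma}
The map $\Pi$ is $1$-Lipschitz, and $\Pi|_\F$ is a submetry.
\end{lemma}

\begin{proof}
Let $f(x)\le f(z)$, and let $\alpha$ be the gradient curve from $x$. For $s<f(z)$, concavity and $|\nabla f|\le1$ give
\[
\frac{d^+}{ds}|\alpha(s)z|^2\le-\frac{2\langle\nabla f,\log_{\alpha(s)}z\rangle}{|\nabla f|^2}\le-2(f(z)-s).
\]
Integrating up to $s=f(z)$ and applying $\pi$, we get $|\pi(x)\pi(z)|^2\le|xz|^2-(f(z)-f(x))^2$. So $\Pi$ is $1$-Lipschitz.

Let $y=\sigma(a)$, where $\sigma$ is an $f$-ray from $p\in S$. Let $(q,b)\in S\times[0,\infty)$ and $\ell=|pq|$. By $(*)$ and the first part, $|q\sigma(T)|^2=\ell^2+T^2$ for all $T$. Hence $p,\sigma(T),\sigma(2T),q$ have the same mutual distances as the points $(0,0),(0,T),(0,2T),(\ell,0)$ of the plane. The two angles between $[\sigma(T)q]$ and $\sigma$ add up to $\pi$, and so do their comparison angles. Therefore each equals its comparison angle.

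For large $T$, take $z_T\in[q\sigma(T)]$ with $|qz_T|=b$. The corresponding point of the plane tends to $(\ell,b)$. By hinge comparison at $\sigma(T)$, a limit point $y'$ of the $z_T$ satisfies
\[
|yy'|^2\le\ell^2+(a-b)^2 .
\]
Moreover $f(z_T)\le-T+\sqrt{\ell^2+T^2}-b$, so $f(y')\le-b$. Since $|qy'|=b$, the point $y'$ lies on an $f$-ray from $q$, and $\Pi(y')=(q,b)$.
\end{proof}

\begin{lemma}
Let $x\in A\setminus\F$.

\noindent{\rm(1.5.1)} A geodesic from $q\in S$ to $x$ meets $\F$ only at $q$.

\noindent{\rm(1.5.2)} The gradient curve of $f$ from $x$ misses $\F$ as long as $f<0$.

\noindent{\rm(1.5.3)} Every $f$-ray from $x$ misses $\F$.
\end{lemma}

\begin{proof}
(1.5.1): Let $\gamma$ be the geodesic, with $\gamma(0)=q$. Fix $s>0$, put $r=\rho(\gamma(s))$, and let $p\in S$ be nearest to $\gamma(s)$. The concave function $|p\gamma(t)|^2-t^2$ equals $r^2-s^2$ at $t=s$, and by $(*)$ it is at least $s^2-r^2$ at $t=0$. So its right derivative at $s$ is at most $2(r^2-s^2)/s$. Hence the upper right derivative of $\rho^2\circ\gamma$ at $s$ is at most $2r^2/s$, which shows that $\rho(\gamma(s))/s$ is nonincreasing. By concavity, so is $f(\gamma(s))/s$. Their sum is positive at $x$, hence for all $s>0$.

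(1.5.2): Concavity gives $|\nabla f|\ge-f/\rho$, so the gradient curve $\alpha(s)$, $s<0$, has speed at most $\rho(\alpha(s))/|s|$. Therefore $\rho(\alpha(s))/|s|$ is nondecreasing, and it stays greater than $1$.

(1.5.3): A reversed $f$-ray is a gradient curve, and the gradient curve from a point of $\F$ stays in $\F$.
\end{proof}

\section{Proof of Theorem A}

From now on $\dim S=n-2$ and $h=\dist_\F$.

\subsection{Concavity of $h$}

\begin{proposition}[cf.\ {\cite[Lemma 2.8]{Li}, \cite[(0.6.1)]{RW}}]
The function $h$ is concave along every geodesic segment $\gamma$ in $A\setminus\F$.
\end{proposition}

\begin{proof}
Choose a dense sequence $q_1,q_2,\dots$ in $S$, and define a Lipschitz, $2$-concave function on $S\times[0,\infty)$ by
\[
\chi(q,a)=\sum_{j\ge1}2^{-j}|qq_j|^2-a .
\]
Let $\eps>0$ be so small that $\eps\chi$ is $\frac12$-Lipschitz and $12\eps h\le1$ on $\gamma$. Put
\[
h_\eps(x)=\min_{y\in\F}\big(|xy|+\eps\chi(\Pi(y))\big).
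\]
Comparison with a nearest point of $\F$ shows that the minimum is attained and that every minimizer satisfies $|xy|\le3h(x)$. The function $h_\eps$ is $1$-Lipschitz, and $h_\eps\to h$ as $\eps\to0$. So it suffices to prove that $h_\eps\circ\gamma$ is $4\eps$-concave.

Let $x=\gamma(0)$ be any interior point of $\gamma$, let $y$ be a minimizer for $x$, and write $r=|xy|$ and $\bar y=\Pi(y)=(p,a)$. Then $0<4\eps r\le1$. As $\dist_y^2$ is $2$-concave, there is $c\in\R$ with $|y\gamma(t)|^2\le r^2+2rct+t^2$ for all $t$. It is enough to show that
\begin{equation}\tag{2.1.1}
h_\eps(\gamma(t))\le h_\eps(x)+ct+2\eps t^2\qquad\text{for small }|t|.
\end{equation}

\emph{Step 1: $a>0$.} Suppose that $y\in S$. Near $y$ the distance to $\{f\le-1\}$ equals $f+1$, so it has a maximum at $y$. By first variation, some shortest geodesic $\sigma$ from $y$ to $\{f\le-1\}$ makes an angle at most $\pi/2$ with $[yx]$. Then $\sigma(s)\in\F$ and $|x\sigma(s)|\le r+O(s^2)$, while $\chi(\Pi(\sigma(s)))=\chi(\bar y)-s$. This contradicts the choice of $y$.

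\emph{Step 2: $p$ is a regular point of $S$.} Let $u(q)$ be the distance from $x$ to $\F\cap\Pi^{-1}(q,a)$. By Lemma 1.4 and (1.3.2), $u^2$ is $2$-concave on $S$. Since $u>0$, the function $u+\eps\chi(\cdot,a)$ is semiconcave. It has a minimum at $p$, so its differential there vanishes.

For $q_j\ne p$, write this function as $\eps2^{-j}\dist_{q_j}^2$ plus a semiconcave function. Apply (1.1.2) with $\xi=\uparrow_p^{q_j}$ to both summands. The two left-hand sides add up to $0$, so both vanish. Thus $1=d_p\dist_{q_j}(\xi^*)\le-\langle\xi,\xi^*\rangle$, and $\xi^*$ is opposite to $\xi$. The directions $\uparrow_p^{q_j}$ are dense in $\Sigma_pS$, so $T_pS$ is Euclidean by the splitting theorem.

\emph{Step 3: the tangent cone at $y$.} By Steps 1 and 2, the tangent cone $W$ of $S\times[0,\infty)$ at $\bar y$ is $\R^{n-1}$. By a \emph{lift} we mean a geodesic in $\F$ from $y$, given by (1.3.1). Since $\Pi$ is $1$-Lipschitz, the angle between two lifts is at least the angle between their projections. In fact these angles are equal: take a third lift whose projection is nearly opposite to that of the first, and use that the three angles at $y$ have sum at most $2\pi$.

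Lifting therefore extends to an isometric embedding of cones $W\to T_yA$. By the splitting theorem, we may identify $T_yA$ with $\R^n$ or a half-space of $\R^n$, and $W$ with a hyperplane.

\emph{Step 4: proof of (2.1.1).} It suffices to verify the inequality along a subsequence of any given sequence $t_i\to0$. We may assume that $z_i=\log_y\gamma(t_i)$ converges to $r\xi$, where $\xi$ is the direction of some geodesic $[yx]$. Put $\delta_i=|z_i-r\xi|$. Then $|t_i|\le\delta_i\to0$.

By the minimality of $y$ and first variation, $\eps\,d_{\bar y}\chi(w)\ge\langle\xi,w\rangle$ for the direction $w$ of each lift, hence for all $w\in W$. Since $d_{\bar y}\chi(w)+d_{\bar y}\chi(-w)\le0$, we get
\begin{equation}\tag{2.1.2}
\eps\,d_{\bar y}\chi(w)=\langle\xi,w\rangle\qquad\text{for all }w\in W.
\end{equation}
In particular, $\xi$ makes an angle at least $\pi/3$ with $W$. So the projection of $z_i$ to $W$ along $\xi$ has length at most $2\delta_i/\sqrt3$. For every $\eta>0$, the directions of finitely many lifts are $\eta$-dense in the unit sphere of $W$. Hence there are points $y_i$ on lifts such that $w_i=\log_yy_i\in W$ has the same length as this projection and differs from it by $o(\delta_i)$.

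The vector $z_i-w_i$ tends to $r\xi$, and its component orthogonal to $\xi$ is $o(\delta_i)$. Toponogov comparison, and the $2$-concavity of $\chi$ with (2.1.2), now give
\begin{align*}
|\gamma(t_i)y_i|&\le|z_i-w_i|=\langle z_i-w_i,\xi\rangle+o(\delta_i^2),\\
\eps\chi(\Pi(y_i))&\le\eps\chi(\bar y)+\langle w_i,\xi\rangle+\tfrac43\eps\delta_i^2 .
\end{align*}
Also $2r\langle z_i,\xi\rangle=|z_i|^2+r^2-\delta_i^2\le2r^2+2rct_i+t_i^2-\delta_i^2$. Adding the two estimates, we obtain for large $i$
\[
h_\eps(\gamma(t_i))\le h_\eps(x)+ct_i-\frac{\delta_i^2-t_i^2}{2r}+2\eps\delta_i^2\le h_\eps(x)+ct_i+2\eps t_i^2 ,
\]
because $\delta_i\ge|t_i|$ and $4\eps r\le1$.
\end{proof}

\subsection{Cutting $A$ along $\F$}

Suppose that $\F\ne A$. Fix a component $U$ of $A\setminus\F$ and a point $x_0\in U$. Let $X$ be the completion of $U$ in its length metric. The inclusion extends to a $1$-Lipschitz map $\iota:X\to A$, which is a local isometry on the open set $U$. We write $f$ and $h$ also for $f\circ\iota$ and $h\circ\iota$, and put
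\[
\hS=\iota^{-1}(S),\qquad \hF=\iota^{-1}(\F)=X\setminus U .
\]
A geodesic of $A$ that starts in $U$ and meets $\F$ only at its end lifts to $X$. In particular $h=\dist_{\hF}$ on $X$.

\begin{lemma}
{\rm(2.2.1)} $X\in\Alex^n(0)$, and $f$ and $h$ are concave on $X$.

\noindent{\rm(2.2.2)} The superlevel sets of $f$ in $X$ are compact, and an $f$-ray issues from each point of $X$.

\noindent{\rm(2.2.3)} $\dist_{\hS}=\rho\circ\iota$, and $\iota:\hS\to S$ is a submetry.
\end{lemma}

\begin{proof}
(2.2.1): For small $\delta>0$, let $U_\delta$ be the component of $\{h\ge\delta\}\subset A$ containing $x_0$. It is closed, and locally convex by Proposition 2.1. By globalization, its length metric has curvature $\ge0$. Its geodesics are local geodesics of $A$, so $f$ and $h$ are concave on it. In particular $U_\delta$ is convex in $U_{\delta'}$ for $\delta'<\delta$.

These sets exhaust $U$, so $U$ and $X$ satisfy the four-point comparison. As $U$ is open in $X$, we have $\dim X=n$; in particular $X$ is proper. An interior subsegment of a geodesic of $X$ is the only geodesic between its ends, so it is a limit of geodesics of the sets $U_\delta$. Hence $f$ and $h$ are concave on $X$.

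(2.2.2): If $\{f\ge c\}$, $c\le f(x_0)$, were noncompact, it would contain a ray from $x_0$. Being concave and nonnegative, $h$ is at least $h(x_0)$ on this ray. So points of the ray spaced $h(x_0)$ apart have $h(x_0)$-separated images in $A$. This is impossible in a compact superlevel set. By (1.5.3), an $f$-ray issues from each point of $U$, and by passing to limits, from each point of $X$.

(2.2.3): For $x\in U$ and $q\in S$, (1.5.1) provides $\hat q\in\iota^{-1}(q)$ with $|x\hat q|=|\iota(x)q|$. By passing to limits, the same holds for all $x\in X$. Both claims follow.
\end{proof}

\begin{lemma}
The set $\hS$ is compact and convex. There is a $1$-Lipschitz retraction $\hat\pi:X\to\hS$, constant on the gradient curves of $f$, such that $\iota\circ\hat\pi=\pi\circ\iota$.
\end{lemma}

\begin{proof}
Put $\hat C_j=\iota^{-1}(C_j)$. The set $\hat C_0$ is the maximum set of $f$, so it is compact and convex. Since $C_0\cap\F=S$, we have $\hat C_0\setminus\hS\subset U$. Suppose that $\hat C_{j-1}$ is convex. Along a geodesic in it, $f_j\circ\iota$ is locally concave off $\hS$ and takes its maximal value on $\hS$. Hence it is concave, and its maximum set $\hat C_j$ is convex. By induction, $\hS$ is convex.

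Let $\hat\pi$ be the composition of the gradient retractions $X\to\hat C_0\to\dots\to\hS$ of these functions. Gradient curves in the two spaces correspond under $\iota$ as long as they stay in $U$. So $\iota$ intertwines the first retractions on $U$, by (1.5.2), and on $X$ by continuity. It intertwines the later ones because $\hat C_{j-1}\setminus\hat C_j\subset U$.
\end{proof}

\begin{lemma}
We have $\dim\hS=n-2$ and $\partial\hS=\emptyset$. At most two $f$-rays issue from a regular point of $\hS$.
\end{lemma}

\begin{proof}
By (2.2.3), $m=\dim\hS\ge n-2$. At a regular point $q$ of $\hS$, the splitting theorem gives $T_qX=\R^m\times K$, where $K$ is a cone of dimension at most $2$. The function $d_qh$ is concave and nonnegative, so it does not depend on the first factor. It is not identically zero, since $h(x_0)>0$.

An $f$-ray from $q$ realizes the distance to $\hS$ and lies in $\hF$. Its direction is therefore a unit vector of $K$ at which $d_qh$ vanishes. There is at least one such ray. By homogeneity, $K$ is not a half-line. Moreover, a nonnegative concave function that vanishes at a point with a Euclidean neighborhood is identically zero. So $K$ must be a plane sector, and the directions of $f$-rays lie on its two edges. In particular $m=n-2$.

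Suppose that $\partial\hS\ne\emptyset$. By (1.1.1) and (1.3.2), the minimum of $\dist_{\partial\hS}$ over the fibers of $\iota:\hS\to S$ is a concave function on $S$. It vanishes somewhere, hence everywhere by (1.2.1). Thus $\iota(\partial\hS)=S$. This is impossible, as $\iota$ is Lipschitz and $\partial\hS$ has Hausdorff dimension $n-3$.
\end{proof}

By the last three lemmas, $(X,f,\hS,\hat\pi)$ satisfies (S1) and (S2), and $\hF=\{\dist_{\hS}=-f\}$. So by Lemma 1.4,
\[
\hat\Pi=(\hat\pi,-f):\hF\to\hS\times[0,\infty)
\]
is a submetry. Put $L_a=\hF\cap\{f=-a\}$. Then $L_0=\hS$, and each $\hat\pi:L_a\to\hS$ is a submetry. The following is proved in Section 3.

\begin{keylemma}
If $A$ is a topological manifold and $a>0$, then $\hat\pi:L_a\to\hS$ is a locally isometric double covering.
\end{keylemma}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem A]
Given $x\in A$ and $q\in S$, we must find $x'\in\pi^{-1}(q)$ with $|xx'|\le|\pi(x)q|$. For $x\in\F$ this follows from Lemma 1.4.

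Otherwise, form $X$ from the component $U$ containing $x$. Let $y\in\hF$ be nearest to $x$, and put $t=h(x)$. The geodesic $[yx]$ is a gradient curve of $h$, so $x=R^h_t(y)$. Let $L$ be the component of $L_{-f(y)}$ containing $y$, with its length metric. Either $L=\hS$ or Key Lemma 2.5 applies. In both cases $\hat\pi:L\to\hS$ is a finite, locally isometric covering. So it is a submetry, and $L$ is a compact Alexandrov space without boundary.

Lift the homotopy $\hat\pi\circ R^h_s|_L$, $0\le s\le t$, through this covering. We obtain maps $\phi_s:L\to L$ with
\[
\phi_0=\mathrm{id},\qquad \hat\pi\circ\phi_s=\hat\pi\circ R^h_s|_L .
\]
They do not increase the lengths of curves, so $\phi_t$ is an isometry by (1.2.2). Consequently
\[
\pi\circ\iota\circ R^h_t|_L=\iota\circ\hat\pi\circ\phi_t:L\to S
\]
is a composition of submetries, and it sends $y$ to $\pi(x)$. Choose a preimage $y'\in L$ of $q$ at distance $|\pi(x)q|$ from $y$. Since $\iota\circ R^h_t$ is $1$-Lipschitz, $x'=\iota(R^h_t(y'))$ is the required point.
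\end{proof}

\section{Two Rays at Every Point}

In this section $A$, and hence $U$, is a topological manifold. Under the gradient flow of $h$, the soul $\hS$ sweeps out a hypersurface. Locally this hypersurface must have two sides, and a point with only one ray would allow us to walk from one side to the other. We make this precise with Alexander duality.

\begin{theorem}[{\cite[VIII.7]{Do}}]
Let $N$ be a closed subset of a topological $n$-manifold $V$. For open sets $O\subset V$ there are isomorphisms $H_1(O,O\setminus N)\cong H_c^{n-1}(N\cap O)$, natural with respect to inclusions.
\end{theorem}

\begin{lemma}
At least two $f$-rays of $X$ issue from each point of $\hS$.
\end{lemma}

\begin{proof}
Fix $0<T<h(x_0)$, and put
\[
M=\bigcup_{0\le t\le T}R^h_t(\hS),\qquad V=\{0<h<T\}\subset U .
\]
By (1.2.2), each $\hat\pi\circ R^h_t|_{\hS}$ is an isometry. Also $h=t$ on $R^h_t(\hS)$. Hence $(q,t)\mapsto R^h_t(q)$ is a homeomorphism $\hS\times[0,T]\to M$. In particular $M\cap\hF=\hS$, and $M\cap V$ is a closed subset of the manifold $V$, homeomorphic to $\hS\times\R$.

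Suppose that only one $f$-ray $\sigma$ issues from $p\in\hS$. Choose $\delta>0$ so that the open ball $B(p,5\delta)$ is contractible within $\{h<T\}$, and put $O=V\cap B(p,\delta)$.

We claim that each $x\in O\setminus M$ can be joined to $\sigma(\delta)$ in $B(p,5\delta)\setminus M$. First go from $x$ to a nearest point $y\in\hF$. The geodesic $[yx]$ is a gradient curve of $h$, so if it met $M$, then $x$ would lie in $M$. Thus it misses $M$. In particular $y\notin\hS$, and $|py|<2\delta$. Next, lift to $\hF$, starting at $y$, a geodesic from $\hat\Pi(y)$ to $(p,\delta)$. The lift has length less than $3\delta$ and misses $\hS$, hence $M$. It ends at $\sigma(\delta)$, the only point of $\hF$ over $(p,\delta)$. This proves the claim.

The set $M\cap O$ is nonempty, as it contains $R^h_t(p)$ for small $t>0$. By Theorem 3.1 and (1.1.3) for $\hS\times\R$, the map
\[
H_1(O,O\setminus M)\to H_1(V,V\setminus M)
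\]
is nonzero. Let $c$ be a relative cycle in $O$ with nonzero image. Its boundary consists of an even number of points of $O\setminus M$. By the claim, there is a chain $c'$ in $B(p,5\delta)\setminus M$ with $\partial c'=\partial c$. The cycle $c+c'$ bounds in $\{h<T\}$.

For small $\eta>0$, the retraction $R^h_\eta$ maps $\{h<T\}$ into $V$, fixes $c$, and keeps $c'$ off $M$. So $c+R^h_\eta(c')$ bounds in $V$. Hence $c$ is zero in $H_1(V,V\setminus M)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Key Lemma 2.5]
Geodesics do not branch, so the points of $L_a$ over $p\in\hS$ correspond bijectively to the $f$-rays from $p$. By Lemma 3.2 there are at least two. Since $\hat\pi|_{L_a}$ is a submetry, three points over $p$ would give three points over a nearby regular point, contrary to Lemma 2.4. So every fiber has exactly two points.

Let $y_1,y_2$ be the points over $p$. For $q$ in the ball $B(p,|y_1y_2|/8)\subset\hS$, the fiber over $q$ consists of two points $y_i(q)$ with $|y_iy_i(q)|=|pq|$. For $q'$ in the same ball, some point over $q'$ lies at distance $|qq'|$ from $y_i(q)$, and by the triangle inequality it is $y_i(q')$. Thus the preimage of the ball consists of two disjoint isometric copies of it.
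\end{proof}

\end{document}
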